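\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[unicode,hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\UU}{\operatorname{U}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
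\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf T}

\title[Twisted linear periods and Clifford relations]
{Uniqueness of Archimedean twisted linear periods\\via Clifford relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
Li and Xiao proved multiplicity one for linear periods of
$\GL_{p+q}(\DD)$, $\DD=\R,\C,\HH$, twisted by an arbitrary character of
$\GL_p(\DD)\times\GL_q(\DD)$. We give a short algebraic proof. We filter
the finite-rank operators on a Harish-Chandra module by order, and the
theorem becomes a computation with three matrices that satisfy Clifford
relations.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, $\DD$ is one of $\R,\C,\HH$, and $n=p+q$ with $p,q\geq1$. Put
\[
 G=\GL_n(\DD),\qquad
 H=\{\diag(g_1,g_2):g_1\in\GL_p(\DD),\ g_2\in\GL_q(\DD)\}.
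\]
Given a Casselman--Wallach representation $\pi$ of $G$ and a smooth
character $\eta$ of $H$, a \emph{twisted linear period} is a continuous
linear functional $\ell$ on $\pi$ with $\ell\circ\pi(h)=\eta(h)\ell$ for
all $h\in H$. The periods form the space $\Hom_H(\pi,\eta)$.

\begin{theorem}[Li--Xiao \cite{LX}]\label{thm:main}
If $\pi$ is an irreducible Casselman--Wallach representation of $G$ and
$\eta$ is any smooth character of $H$, then
\[
 \dim\Hom_H(\pi,\eta)\leq1.
\]
\end{theorem}

For trivial $\eta$, uniqueness goes back to Jacquet and Rallis \cite{JR}
over $p$-adic fields and to Aizenbud and Gourevitch \cite{AG} over $\R$
and $\C$; see \cite{ALMSY} for inner forms. Chen and Sun \cite{CS} allowed
a twist when $p=q$, under a restriction on the character.
Theorem~\ref{thm:main} is due to Li and Xiao \cite{LX}, and its
non-Archimedean analogue to Li, Lu and Xiao \cite{LLX}.

The proof in \cite{LX} uses the Gelfand--Kazhdan criterion of \cite{SZ} to
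pass to tempered distributions on $G$, and extends these to
$\Mat_n(\DD)$. It then applies a twisted form of the Gaussian criterion of
\cite{LXY} (see also \cite{Ge}). The resulting quadratic quotient is
studied in three matrix models, by means of structure theorems for
semi-invariants of quivers.

The present proof needs none of these steps. It stays inside the
Harish-Chandra module of $\pi$, and the quotient that appears is defined
by two relations: one matrix anticommutes with each of two involutions.
Every word in these three matrices is a combination of eight monomials
with central coefficients. Apart from textbook algebra, we quote only
Weyl's first fundamental theorem and the description of the contragredient
by Harish-Chandra's character. The argument bounds the periods of the
Harish-Chandra module without assuming continuity. The theorem on tempered
distributions \cite[Theorem~1.2]{LX} is neither used nor reproved.

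Several ideas are borrowed. The use of an anti-involution is that of
Gelfand and Kazhdan \cite{GK}. Lowering the degree until only a commutative
quotient remains is the idea of \cite{LXY,LX}; we apply it to the order
filtration of the Hecke algebra of $(\fg,K)$ \cite[Chapter~I]{KV}. The two
identities of Proposition~\ref{prop:identities}, which are needed only
when $\eta$ is nontrivial on $K\cap H$, and the changes of basis that prove
them, are adapted from \cite[Section~4]{LX}. The anticommutation argument in
Lemma~\ref{lem:Clifford} is familiar from the theory of two projections
\cite{ASS}.

\subsection{Reduction to finite-rank operators}
Let $s$ be transposition if $\DD=\R,\C$, and conjugate transposition if
$\DD=\HH$. Let $K$ be $\OO(n)$, $\UU(n)$ or $\Sp(n)$ respectively, and put
$K_H=K\cap H$. Fix $\pi$ and $\eta$ as in Theorem~\ref{thm:main}, and let
$V$ be the irreducible $(\fg,K)$-module of $K$-finite vectors of $\pi$.

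Let $E$ be the space of linear operators on $V$ that vanish on all but
finitely many $K$-isotypic components. Lemma~\ref{lem:form} provides an
adjoint operation $T\mapsto T^s$ on $E$ that corresponds to $s$. Call a
linear functional $\Theta$ on $E$ \emph{equivariant} if
\[
 \Theta(\pi(h)T)=\Theta(T\pi(h))=\eta(h)\Theta(T),\qquad
 \Theta(\pi(X)T)=\Theta(T\pi(X))=d\eta(X)\Theta(T)
\]
for all $T\in E$, $h\in K_H$ and $X\in\fh$.

\begin{theorem}\label{thm:operators}
If $\Theta$ is equivariant, then $\Theta(T^s)=\Theta(T)$ for all $T\in E$.
\end{theorem}

\subsection{Organization}
The logical order is
\[
 \text{Theorem~\ref{thm:main}}
 \ \Longleftarrow\
 \text{Theorem~\ref{thm:operators}}
 \ \Longleftarrow\
 \text{Theorem~\ref{thm:criterion}}+\text{Theorem~\ref{thm:quotient}}.
\]
Section~\ref{sec:symbols} replaces operators by their symbols.
Sections~\ref{sec:Clifford} and~\ref{sec:semi-invariants} prove the
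required symmetry of symbols, and Section~\ref{sec:conclusion} draws the
conclusion.

\subsection{Conventions}
We regard $\Mat_n(\DD)$ as a real subalgebra of $\Mat_N(\C)$. Here $N=n$
for $\DD=\R,\C$. For $\DD=\HH$ we take $N=2n$ and replace each entry by its
usual $2\times2$ complex matrix. In every case $s$ is the restriction of
the adjoint for a symmetric or symplectic bilinear form on $\C^N$. It
therefore extends to a linear, trace-preserving anti-involution of
$\Mat_N(R)$ for any commutative $\C$-algebra $R$. It fixes the image $\eps$
of $\diag(I_p,-I_q)$.

The real Lie algebras of $G,H,K$ are $\fg,\fh,\fk$. We have
$\fg=\fk\oplus\fp$, where $\fp$ is the space of Hermitian matrices over
$\DD$, with inner product $\langle X,Y\rangle=\tr(XY)$. Haar measures on
compact groups have mass one.

\section{Operators and the symbol criterion}\label{sec:symbols}

\subsection{The contravariant form}

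\begin{lemma}\label{lem:form}
One has $\eta\circ s=\eta$. There is a nondegenerate bilinear form $\beta$
on $V$ with
\[
 \beta(\pi(g)v,w)=\beta(v,\pi(s(g))w)\qquad(g\in K\text{ or }g\in\fg),
\]
and $\beta(v,w)=c\,\beta(w,v)$ for a fixed sign $c$.
\end{lemma}
\begin{proof}
Every $g\in\GL_r(\DD)$ is conjugate to $s(g)$. This is classical for $\R$
and $\C$. For $\HH$, conjugate $g$ to a complex matrix and use
$jzj^{-1}=\bar z$. The first assertion follows. By Harish-Chandra's
theorems, the character of an irreducible admissible representation is a
locally integrable class function, and it determines the $(\fg,K)$-module
\cite[Chapter~8]{Wallach}. Hence $g\mapsto\pi(s(g)^{-1})$ and the
contragredient of $\pi$ have isomorphic $(\fg,K)$-modules. This gives
$\beta$, and Schur's lemma gives $c$.
\end{proof}

Let $v\otimes w$ denote the operator $u\mapsto\beta(w,u)v$. Since $V$ is
admissible, this identifies $V\otimes V$ with $E$. Write $T^s$ for the
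adjoint of $T\in E$ with respect to $\beta$. For $g$ in $K$ or $\fg$,
\begin{equation}\label{eq:tensor}
 \begin{gathered}
 \pi(g)(v\otimes w)=\pi(g)v\otimes w,\qquad
 (v\otimes w)\pi(g)=v\otimes\pi(s(g))w,\\
 (v\otimes w)^s=c\,w\otimes v.
 \end{gathered}
\end{equation}

\subsection{Symbols}
Let $\C[K]$ be the algebra of $K$-finite functions on $K$, and $\C[\fp]$
the algebra of complex-valued polynomials on $\fp$. We view
\[
 \cA=\C[K]\otimes\C[\fp]
\]
as an algebra of functions of $(k,x)\in K\times\fp$. It is generated by the
entries of $k$, $k^{-1}$ and $x$. Let $\cA_d$ be its part of degree $d$ in
$x$. For $h_1,h_2\in K$, put
\[
 f^{h_1,h_2}(k,x)=f(h_1kh_2^{-1},h_1xh_1^{-1}),\qquad
 f^\sigma(k,x)=f\bigl(s(k),s(k^{-1}xk)\bigr).
\]
Then $\sigma$ is an involution of $\cA$.

For $\varphi\in\C[K]$, the operator $\pi(\varphi)=\int_K\varphi(k)\pi(k)\,dk$
lies in $E$. Let $E_d$ be the span of the operators
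$\pi(X_1)\cdots\pi(X_j)\pi(\varphi)$ with $j\leq d$ and $X_i\in\fp$, and put
$E_{-1}=0$.

\begin{lemma}\label{lem:symbols}
One has $E=\bigcup_dE_d$, and the rule
\[
 \varphi(k)\langle X_1,x\rangle\cdots\langle X_d,x\rangle
 \longmapsto\pi(X_1)\cdots\pi(X_d)\pi(\varphi)
\]
defines a linear surjection $f\mapsto[f]$ from $\cA_d$ to $E_d/E_{d-1}$.
For $X\in\fp$ and $h_1,h_2\in K$,
\begin{align}
 \pi(X)[f]&=[\langle X,x\rangle f],&
 [f]\pi(X)&=[\langle X,k^{-1}xk\rangle f],\label{eq:multiply}\\
 \pi(h_1)^{-1}[f]\pi(h_2)&=[f^{h_1,h_2}],&
 [f]^s&=[f^\sigma].\label{eq:translate}
\end{align}
\end{lemma}
\begin{proof}
Since $\fp$ and $\C[K]$ are $K$-stable, $E_d$ is stable under left
multiplication by $\pi(K)$ and $\pi(\fk)$. As $[\fp,\fp]\subset\fk$,
permuting the $X_i$ does not change the class in $E_d/E_{d-1}$. So $[f]$ is
well defined, and the map is onto.

Any $T\in E$ satisfies $T=T\pi(\varphi)$, where $\pi(\varphi)$ is the
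projection onto a suitable finite sum of isotypic components. By Jacobson's
density theorem, $T$ agrees on this finite-dimensional space with some $u$
in the algebra generated by $\pi(\fg)$ and $\pi(K)$. Thus $T=u\pi(\varphi)$
lies in some $E_d$.

The first formula in \eqref{eq:multiply} is the definition. The second
follows from $\pi(k)\pi(X)=\pi(kXk^{-1})\pi(k)$, on expanding $kXk^{-1}$ in
an orthonormal basis of $\fp$. The first formula in \eqref{eq:translate} is
a change of variables. Finally,
\[
 \bigl(\pi(X_1)\cdots\pi(X_d)\pi(\varphi)\bigr)^s
 =\pi(\varphi\circ s)\,\pi(s(X_d))\cdots\pi(s(X_1)).
\]
By \eqref{eq:multiply}, the right side represents the class of
$\varphi(s(k))\prod_i\langle X_i,s(k^{-1}xk)\rangle$.
\end{proof}

Define the ideal
\[
 J=\bigl(\langle X,x\rangle,\ \langle X,k^{-1}xk\rangle:
          X\in\fp\cap\fh\bigr)\subset\cA.
\]
It is $\sigma$-stable, because $\sigma$ interchanges the two families of
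generators. For a character $\psi$ of $K_H$, let
\[
 \cA^\psi=\{f\in\cA:f^{h_1,h_2}=\psi(h_1)\psi(h_2)^{-1}f
            \text{ for all }h_1,h_2\in K_H\}.
\]

\begin{theorem}\label{thm:criterion}
Put $\psi=\eta^{-1}|_{K_H}$, and suppose that $f-f^\sigma\in J$ for all
$f\in\cA^\psi$. Then every equivariant functional on $E$ is invariant under
$T\mapsto T^s$.
\end{theorem}
\begin{proof}
Since $\eta\circ s=\eta$, the odd part of an equivariant functional is
equivariant. Suppose then that $\Theta\neq0$ is equivariant and
$\Theta(T^s)=-\Theta(T)$. Take the least $d$ with $\Theta(E_d)\neq0$. Then
$\lambda(f)=\Theta([f])$ is a nonzero functional on $\cA_d$.

For $X\in\fp\cap\fh$ and $T\in E_{d-1}$, both $\Theta(\pi(X)T)$ and
$\Theta(T\pi(X))$ equal $d\eta(X)\Theta(T)=0$. By \eqref{eq:multiply},
$\lambda$ vanishes on $J\cap\cA_d$. By \eqref{eq:translate},
\[
 \lambda(f^{h_1,h_2})=\psi(h_1)\psi(h_2)^{-1}\lambda(f)\quad(h_1,h_2\in K_H),
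 \qquad\lambda(f^\sigma)=-\lambda(f).
\]
Averaging over $K_H\times K_H$, we find $f\in\cA^\psi\cap\cA_d$ with
$\lambda(f)\neq0$. But $2\lambda(f)=\lambda(f-f^\sigma)=0$, a contradiction.
\end{proof}

\section{The Clifford quotient}\label{sec:Clifford}

Put $R=\cA/J$. The hypothesis of Theorem~\ref{thm:criterion} always holds.

\begin{theorem}\label{thm:quotient}
For every character $\psi$ of $K_H$, the involution $\sigma$ fixes the image
of $\cA^\psi$ in $R$ pointwise.
\end{theorem}

This will be proved in Section~\ref{subsec:proof}.

\subsection{Words and traces}
Regard $k$ and $x$ as elements of $\Mat_N(R)$, let $\sigma$ act on matrices
entrywise, and put $\delta=k\eps k^{-1}$. The generators of $J$ say that $x$
and $k^{-1}xk$ have zero diagonal blocks. Hence
\begin{equation}\label{eq:relations}
 \eps^2=\delta^2=1,\qquad x\eps=-\eps x,\qquad x\delta=-\delta x.
\end{equation}
Let $\cC\subset\Mat_N(R)$ be the $\C$-algebra generated by $\eps,\delta,x$.
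By \eqref{eq:relations}, the subalgebra
\[
 Z=\C[x^2,\ \eps\delta+\delta\eps]
\]
is central in $\cC$. All anticommutators of $\eps,\delta,x$ lie in $Z$, so
$\cC$ is spanned over $Z$ by the eight monomials $\eps^ix^j\delta^l$ with
$i,j,l\in\{0,1\}$.

\begin{lemma}\label{lem:Clifford}
For $z\in Z$ one has $\tr(z\eps)=\tr(z\delta)$ and
\begin{equation}\label{eq:sigma}
 (z\eps^ix^j\delta^l)^\sigma=s\bigl(k^{-1}\,z\eps^lx^j\delta^i\,k\bigr).
\end{equation}
Moreover, $\sigma$ fixes $\tr w$ for every $w\in\cC$.
\end{lemma}
\begin{proof}
If $u,v\in\cC$ anticommute, then $\tr(zuv)=0$ by cyclicity of the trace.
Now $\eps-\delta$ anticommutes with $x$ and with $\eps+\delta$. Hence
$\tr(z(\eps-\delta))=0$ when $z$ is a multiple of $x^2$ or of
$(\eps+\delta)^2=2+\eps\delta+\delta\eps$. It also vanishes for $z=1$,
because $\eps$ and $\delta$ are conjugate. These elements span $Z$.

The map $\tau(M)=s(k^{-1}Mk)$ is a trace-preserving anti-automorphism of
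$\Mat_N(R)$. The definition of $\sigma$ gives
\[
 \eps^\sigma=\tau(\delta),\qquad\delta^\sigma=\tau(\eps),\qquad
 x^\sigma=\tau(x).
\]
It follows that $z^\sigma=\tau(z)$, and \eqref{eq:sigma} holds. Thus
$\tr(z\eps^ix^j\delta^l)$ is fixed if $i=l$. For $i\neq l$ we need
$\tr(z\eps x^j)=\tr(zx^j\delta)$. We have proved this for $j=0$, and both
sides vanish for $j=1$.
\end{proof}

\subsection{Two identities}\label{subsec:identities}
In this subsection $\DD=\R$ or $\C$, so that $s$ is transposition. Write
$M_+$ for the upper left $p\times p$ block of a matrix $M$. For
$z,a,b\in Z$, put
\[
 z_L=z_+,\qquad z_R=(k^{-1}zk)_+,\qquad F(a,b)=\bigl((a+bx)k\bigr)_+.
\]
Both $z$ and $k^{-1}zk$ commute with $\eps$. Hence $z\mapsto z_L$ and
$z\mapsto z_R$ are algebra homomorphisms, and
\begin{equation}\label{eq:intertwine}
 z_LF(a,b)=F(za,zb)=F(a,b)z_R.
\end{equation}
Lemma~\ref{lem:Clifford} gives
\begin{equation}\label{eq:equal-traces}
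 \tr z_L=\tfrac12\tr\bigl(z(1+\eps)\bigr)
 =\tfrac12\tr\bigl(z(1+\delta)\bigr)=\tr z_R,
\end{equation}
and \eqref{eq:sigma}, together with $k^\sigma=s(k)$, gives
\begin{equation}\label{eq:F-sigma}
 F(a,b)^\sigma=F(a,b)^t.
\end{equation}
For $A=(a_{ij})$ and $B=(b_{ij})$ in $\Mat_m(Z)$, define the determinant of
size $mp$
\[
 \Phi(A,B)=\det\bigl(F(a_{ij},b_{ij})\bigr)_{1\leq i,j\leq m}\in R.
\]
We write $A^\T=(a_{ji})$ for the transpose over $Z$.

If $\DD=\R$, then $k^t=k^{-1}$, and $\eps,\delta,x$ and all elements of $Z$
are symmetric. By \eqref{eq:relations}, the matrices
\[
 U_L(z)=(zx\delta)_+,\qquad U_R(z)=(k^{-1}z\eps xk)_+\qquad(z\in Z)
\]
are skew-symmetric. For $F=F(a,b)$ and $y,z\in Z$, define
\[
 \Psi_F(y,z)=\Pf\begin{pmatrix}U_L(y)&F\\-F^t&U_R(z)\end{pmatrix}\in R.
\]
Recall that $\Pf(SMS^t)=\det(S)\Pf(M)$.

\begin{proposition}\label{prop:identities}
One has $\Phi(A,B)=\Phi(A^\T,B^\T)$ and, for $\DD=\R$,
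$\Psi_F(y,z)=\Psi_F(-z,-y)$.
\end{proposition}
\begin{proof}
The $\C$-algebra $R$ is finitely generated. By Krull's intersection theorem
it suffices to prove the identities modulo each power of each maximal
ideal. So we may assume that $R$ and $Z$ are finite-dimensional over $\C$.
Exponentials now converge. Both identities are polynomial in the arguments,
so it is enough to check each on a nonempty open set.

Let $u,v,\Delta\in\Mat_m(Z)$, with $\Delta$ diagonal. By
\eqref{eq:intertwine}, \eqref{eq:equal-traces} and $\det\exp=\exp\tr$,
\[
 \Phi(e^ue^v,\,e^u\Delta e^v)
 =\exp\Bigl(\sum_i\tr(u_{ii}+v_{ii})_L\Bigr)\,\Phi(1,\Delta).
\]
Transposing the pair on the left replaces $(u,v)$ by $(v^\T,u^\T)$, which
does not change the right side. These pairs contain an open set. Indeed, at
$u=v=0$ and $\Delta=\Lambda=\diag(1,\dots,m)$, their parametrization has
differential
\[
 (u,v,\Delta')\longmapsto(u+v,\ u\Lambda+\Lambda v+\Delta'),
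\]
and this is onto because $u\Lambda-\Lambda u$ runs over all matrices with
zero diagonal.

For the second identity, take $y=e^u$ and $z=-e^v$ with $u,v\in Z$; these
pairs also contain an open set. Put $g=e^{(v-u)/2}$ and
$S=\diag(g_L,g_R^{-1})$. Then $S$ is symmetric, $\det S=1$ by
\eqref{eq:equal-traces}, and $g_LFg_R^{-1}=F$ by \eqref{eq:intertwine}.
Congruence by $S$ gives
$\Psi_F(y,z)=\Psi_F(g^2y,g^{-2}z)=\Psi_F(-z,-y)$.
\end{proof}

\section{Semi-invariants and their symmetry}\label{sec:semi-invariants}

\subsection{A spanning set}
Let $\Gamma$ be $\OO(r)$, $\UU(r)$ or $\Sp(r)$, with standard complex
representation $W$. Let $m\geq0$ be an integer, where $m\leq1$ for $\OO(r)$
and $m=0$ for $\Sp(r)$. We use the first fundamental theorem in the
following form \cite[Theorems 2.6.A, 2.9.A and 6.1.A]{Weyl}.
\begin{quote}
A multilinear function of vectors in $W$ and covectors in $W^*$ that
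transforms under $\Gamma$ by $\det^m$ is a linear combination of products of
pairings and exactly $m$ determinants, each formed from $r$ vectors.
\end{quote}
For $\UU(r)$, a pairing joins a vector to a covector, and the same statement
applied to $W^*$ covers $\det^{-m}$. For the other two groups, the invariant
bilinear form identifies $W^*$ with $W$, and any two arguments may be paired.

\begin{proposition}\label{prop:span}
Let $\psi(\diag(g_1,g_2))=\det(g_1)^m$, with $m$ as above. The image of
$\cA^\psi$ in $R$ is spanned by products of traces $\tr w$, $w\in\cC$,
multiplied when $m>0$ by one further factor. This factor is $\Phi(A,B)$ with
$A,B\in\Mat_m(Z)$ if $\DD=\C$, and $\Psi_F(y,z)$ if $\DD=\R$.
\end{proposition}
\begin{proof}
Write $f\in\cA^\psi$ as a polynomial in the entries of $k,k^{-1},x$, treated
as three independent matrices. After averaging, this polynomial has the same
weight as $f$. Cut each matrix into its four blocks. The group
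$K_H\times K_H$ is a product of two left and two right classical groups, and
each index of a block belongs to one of them. The column index of $k$ and
the row index of $k^{-1}$ are right indices; all others are left indices.

Polarize and apply the first fundamental theorem to each of the four groups.
We find that $f$ is a linear combination of complete contractions of
products of blocks. Each contraction has $m$ left and $m$ right determinants
of size $p$, and all remaining indices are paired.

The pairings link the blocks into closed cycles and into open chains whose
ends enter determinants. For $\DD=\R,\HH$ a block may be traversed
backwards. This replaces it by its adjoint up to sign, which is again a
block of $k$, $k^{-1}$ or $x$, since $s(k)=k^{-1}$ and $s(x)=x$ in these
cases. A pairing of left indices inserts a projection $\frac12(1\pm\eps)$.
A pairing of right indices gives the factor
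$k\cdot\frac12(1\pm\eps)\cdot k^{-1}=\frac12(1\pm\delta)$. So every cycle is
$\tr w$ for some $w\in\cC$, which settles the case $m=0$.

Let $m>0$. Every chain is
\[
 (wk)_+,\qquad w_+\qquad\text{or}\qquad(k^{-1}wk)_+\qquad(w\in\cC),
\]
according as it runs from left to right, from left to left, or from right
to right. Expand $w$ in the monomials $\eps^ix^j\delta^l$. We have
$(\eps M)_+=(M\eps)_+=M_+$ and $\delta k=k\eps$, so a leading $\eps$ and a
final $\delta$ before $k$ can be dropped. Thus $(wk)_+$ is of the form
$F(a,b)$. For $\DD=\R$, the monomial $x^j\delta^l$ is symmetric unless
$j=l=1$, and $\eps^ix^j$ is symmetric unless $i=j=1$. Hence the skew parts
of $w_+$ and $(k^{-1}wk)_+$ are of the form $U_L(y)$ and $U_R(z)$.

If $\DD=\C$, there are $mp$ chains, all from left to right. Suppose that the
$\nu$th chain joins the $i$th left determinant to the $j$th right one. Place
it in block $(i,j)$ of an otherwise zero matrix $Y_\nu$ of size $mp$.
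Expansion of the determinant shows that the contraction of all the chains
is, up to sign, the coefficient of $\xi_1\cdots\xi_{mp}$ in
$\det\bigl(\sum_\nu\xi_\nu Y_\nu\bigr)$.

If $\DD=\R$, there are $p$ chains. Place the $\nu$th chain in block $(1,2)$,
$(1,1)$ or $(2,2)$ of an otherwise zero matrix $Y_\nu$ of size $2p$,
according to its type. The contraction is, up to sign, the coefficient of
$\xi_1\cdots\xi_p$ in $\Pf\bigl(\sum_\nu\xi_\nu(Y_\nu-Y_\nu^t)\bigr)$.

A coefficient of a polynomial is a linear combination of its values at
complex points $\xi$. These values have the form $\Phi(A,B)$ in the first
case and $\Psi_F(y,z)$ in the second.
\end{proof}

\subsection{The involution on the spanning set}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
For $\DD=\HH$ the character $\psi$ is trivial. For $\DD=\R,\C$ it has the
form $\det(g_1)^m\det(g_2)^{m'}$, and we can take $m\in\{0,1\}$ if $\DD=\R$.
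Multiplying by a power of the $\sigma$-fixed unit $\det k\in\cA$, we reduce
to $m'=0$. Complex conjugation of functions preserves $J$, commutes with
$\sigma$ and inverts $\psi$, so we may also assume $m\geq0$.
Proposition~\ref{prop:span} now applies.

The traces are fixed by Lemma~\ref{lem:Clifford}. By \eqref{eq:F-sigma} and
Proposition~\ref{prop:identities},
\[
 \Phi(A,B)^\sigma=\det\bigl(F(a_{ij},b_{ij})^t\bigr)_{i,j}
 =\Phi(A^\T,B^\T)=\Phi(A,B).
\]
For $\DD=\R$, formula \eqref{eq:sigma} shows that $\sigma$ interchanges
$U_L(z)$ and $-U_R(z)$. Hence
\[
 \Psi_F(y,z)^\sigma
 =\Pf\begin{pmatrix}-U_R(y)&F^t\\-F&-U_L(z)\end{pmatrix}
 =\Psi_F(-z,-y)=\Psi_F(y,z).
\]
The middle equality is congruence by
$\bigl(\begin{smallmatrix}0&I_p\\-I_p&0\end{smallmatrix}\bigr)$, which has
determinant one. The last is Proposition~\ref{prop:identities}.
\end{proof}

\section{From symbols to multiplicity one}\label{sec:conclusion}

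Theorems~\ref{thm:criterion} and~\ref{thm:quotient} together prove
Theorem~\ref{thm:operators}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell,\ell'\in\Hom_H(\pi,\eta)$ with $\ell\neq0$. By \eqref{eq:tensor}
and $\eta\circ s=\eta$, the functional $\Theta(v\otimes w)=\ell(v)\ell'(w)$
on $E$ is equivariant. Theorem~\ref{thm:operators} gives
\[
 \ell(v)\ell'(w)=c\,\ell(w)\ell'(v)\qquad(v,w\in V).
\]
Since $V$ is dense in $\pi$, we can choose $v\in V$ with $\ell(v)=1$. Then
$\ell'=c\,\ell'(v)\,\ell$ on $V$, and by continuity on all of $\pi$.
\end{proof}

\end{document}
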